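# TWO-LOOP LIMITS ON NON-STANDARD TOP QUARK COUPLINGS FROM THE $T$ PARAMETER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop electroweak correction to the $T$ parameter induced by non-standard $Z\bar tt$ and $Wtb$ vertices. The calculation is linear in the new couplings and is done in the gaugeless limit, keeping the exact dependence on $M_H/M_t$. The result is given in closed form. It includes the matching terms that are missing from the next-to-leading-logarithmic predictions now in use. We give the corresponding limits on the top quark couplings.

## 1 Introduction

The electroweak couplings of the top quark are measured less accurately than those of the $b$ and $c$ quarks. They can be tested indirectly, because top quark loops shift the ratio of the $W$ and $Z$ masses. Early studies kept the terms enhanced by $M_t^2$ [1]. Dawson and Valencia [2] found all the one-loop logarithms in $S$, $T$, $U$ and $Z\to b\bar b$, and their strongest limit came from $T$.

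The problem has since been treated in the standard model effective field theory [3]. The complete one-loop corrections are known [4], as are the one-loop [5] and two-loop [6] anomalous dimensions. Haisch and Stefanek [7] have combined these into predictions of next-to-leading-logarithmic (NLL) accuracy.

The next order requires two-loop matching. As noted in Ref. [7], this exists for only a few operators, such as the four-quark operators of Ref. [8]. To our knowledge the electroweak two-loop matching has not been calculated for the operators that change the $Z\bar tt$ and $Wtb$ vertices.

In this note we supply it for $T$. We keep all two-loop terms generated by the top Yukawa coupling and the Higgs self-coupling, which extends the standard model $G_F^2M_t^4$ correction [9,10] to non-standard couplings. The logarithms in the result can also be obtained from Refs. [4–7]. The non-logarithmic terms are new.

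## 2 Effective Lagrangian

We use the operators $Q_{Hu}$, $Q_{Hq}^{(1)}$ and $Q_{Hq}^{(3)}$ of Ref. [11] for the third generation, together with their counterterm $Q_{HD}$. The couplings of Ref. [2] are then

$$
\delta R_t=-v^2C_{Hu},\qquad \delta L_t=v^2\big(C_{Hq}^{(3)}-C_{Hq}^{(1)}\big),\qquad \delta\kappa_L=v^2C_{Hq}^{(3)} .\tag{1}
$$

The tree-level $Z\bar bb$ vertex is standard when $\delta L_t=2\delta\kappa_L$, but we do not impose this until Section 4. We set $m_b=0$, so a right-handed $Wtb$ coupling has no linear effect. Convenient combinations are

$$
c_A=\delta R_t-\delta L_t+\delta\kappa_L,\quad c_V=\delta L_t-\delta\kappa_L,\quad c_3=\delta\kappa_L,\quad c_D=v^2C_{HD}.\tag{2}
$$

Following Ref. [10], we treat the gauge bosons as external fields. Let

$$
\phi=\sqrt2\,\tilde H=(v+h+i\pi,\ \chi_1+i\chi_2)^T,\qquad D_\mu=\partial_\mu+iA^a_\mu\tau^a .
$$

The Euclidean Lagrangian is

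$$
\begin{aligned}
{\cal L}={}&\tfrac12|D\phi|^2+V(\phi)+\bar q_L\not\!\!D\,q_L+\bar t_R\not\!\partial\,t_R+y\,(\bar q_L\phi\, t_R+h.c.)\\
&+\frac1{v^2}\Big[c_A\,{\cal H}\cdot j_R+c_V\,{\cal H}\cdot j_V+c_3\,{\cal H}^a\cdot j^a+\tfrac14c_D\,{\cal H}^2\Big].
\end{aligned}\tag{3}
$$

The currents are

$$
{\cal H}_\mu={\rm Im}\,\phi^\dagger D_\mu\phi,\qquad {\cal H}^a_\mu={\rm Im}\,\phi^\dagger\tau^aD_\mu\phi,
$$

$$
j_R=i\bar t_R\gamma t_R,\qquad j_V=j_R+i\bar q_L\gamma q_L,\qquad j^a=i\bar q_L\gamma\tau^aq_L .
$$

We have dropped the custodially symmetric part of $Q_{HD}$.

A constant field in the isospin direction $a$ has vacuum energy $\frac12f_a^2A^2$. We call $a=1$ the $W$ background and $a=3$ the $Z$ background. Then

$$
f_1^2=v_F^2\equiv\frac1{\sqrt2G_F},\qquad \Delta\rho\equiv1-\frac1\rho=\frac{f_1^2-f_3^2}{v_F^2},\qquad \alpha T_{\rm NEW}=\Delta\rho_{\rm NEW}.\tag{4}
$$

The Wilson coefficients are renormalized in the $\overline{\rm MS}$ scheme, in $d=4-2\epsilon$ dimensions with an anticommuting $\gamma_5$. Equation (3) generates three further kinds of counterterm at one loop, and none needs separate treatment:

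- $Q_H$ and $Q_{H\Box}$ preserve the custodial symmetry.
- $Q_{uH}$ enters at this order only through the top mass, which we replace by the pole mass.
- Four-quark counterterms, including evanescent ones, first affect Eq. (4) at three loops.

## 3 Two-Loop Corrections

To first order in the $c_i$, the vacuum energy changes by the standard model expectation value of the second line of Eq. (3). We do the quark loop first and the scalar loop second. The scalar field is expanded about its true minimum, so tadpoles cancel.

### Quark loops

We use units in which the top mass $m=yv$ is 1, and define

$$
r=\frac{M_H^2}{m^2},\quad \ell=\log r,\quad L=\log\frac{\mu^2}{m^2},\quad x=\frac{y^2}{16\pi^2},\quad n=2N_cy^2,\quad \bar d=d-2 .
$$

A factor $E/16\pi^2$, with $E=e^{\epsilon L}$, is removed from each loop. A further factor $e^{\gamma\epsilon}\Gamma(1+\epsilon)$ per loop does not affect the renormalized result and is omitted. With $D_p=p^2+1$, the tadpole integrals are

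$$
a=\int\frac1{D_p}=\frac{-1}{\epsilon(1-\epsilon)},\qquad a_h=a\,r^{1-\epsilon},\qquad b=\int\frac1{D_p^2}=\frac1\epsilon .
$$

For external momentum $k=p-q$ and $s=k^2$, let $I_{ij}=\int D_p^{-i}D_q^{-j}$ and

$$
\begin{gathered}
I=I_{11},\quad \hat I=I_{21},\quad J=\int\frac1{p^2D_q},\quad \hat J=\int\frac1{p^2D_q^2},\quad Y=\int\frac{2p\cdot q}{p^2q^2D_q},\\
K=\frac{J+a}{s},\qquad R=I-J-K,\qquad X=sR .
\end{gathered}\tag{5}
$$

The quark propagator is expanded in the background, starting with $S^{(1)}=-S_0\,i\!\not\!\!A\,\tau^aP_LS_0$. At second order we may average over the direction of $A_\mu$. For the top quark this gives

$$
S^{(2)}=-\frac{\bar d}{d}A^2\,w\;S_0\,i\!\not\!p\,P_LS_0 ,\tag{6}
$$

where $w=1/D_p$ in the $Z$ background and $w=1/p^2$ in the $W$ background. For the $b$ quark the two values of $w$ are interchanged.

The traces are reduced by cancelling scalar products against denominators and by integration by parts [12]. The basic relations are

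$$
\begin{gathered}
(s+4)\hat I=b-(d-3)I,\qquad (s+1)\hat J=b-(d-3)J,\\
(d-6)\hat I+4I_{31}+(s+2)I_{22}=0,\\
(d-4)\hat I+2I_{22}+2(s+2)I_{31}=\tfrac12(4-d)\,b,\\
\int\frac{2p_\mu}{p^2D_q}=k_\mu(J+K),\qquad \int\frac{2p_\mu}{p^2D_q^2}=-\bar d\,k_\mu K,\\
\int\frac{2p\cdot q}{p^2D_pD_q}=2I+X,\qquad \int\frac{2p\cdot q}{p^2D_q^2}=\bar dJ,\qquad \int\frac{4p\cdot q}{p^2D_q^3}=\bar d\hat J .
\end{gathered}\tag{7}
$$

In either background the four real scalars form two ordered pairs $(u,u')$. The tree-level action of a pair contains $2u\,A\cdot\partial u'+\frac12A^2(u^2+u'^2)$. The quark loop $N_cy^2\int{\rm tr}\,[\Gamma_uS(p)\Gamma_{u'}S(q)]$, where $\Gamma_u$ is the Yukawa vertex, adds

$$
W_F=n\int\Big[\frac12\sum_u u\Big(\Pi^{(0)}_u+\frac{\bar d}{d}A^2\Pi_u^{(2)}\Big)u+\sum_{\rm pairs}P_{uu'}\,u\,A\cdot\partial u'\Big].\tag{8}
$$

Off-diagonal terms of order $A^2$ do not contribute below. After the tadpole is subtracted,

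$$
\Pi^{(0)}_h=(s+4)I,\qquad \Pi^{(0)}_\pi=sI,\qquad \Pi^{(0)}_\chi=s(J+K).
$$

The other kernels are listed below. The entry $\Pi^{(2)}_\chi$ is the average over $\chi_1$ and $\chi_2$, which is all that we need.

| | $Z$ background | $W$ background |
|---|---|---|
| $\Pi^{(2)}_h$ | $\bar dI-2(d-1)\hat I$ | $2(d-3)I-X$ |
| $\Pi^{(2)}_\pi$ | $\bar dI+2\hat I$ | $2(d-3)I-X+8\hat I$ |
| $\Pi^{(2)}_\chi$ | $\bar dJ+(5-d/2)\hat J$ | $2I+X+\bar dJ-Y$ |
| first pair | $P_{h\pi}=\bar dI$ | $P_{h\chi_2}=2I+X+2R$ |
| second pair | $P_{\chi_2\chi_1}=\bar d(J-2K)$ | $P_{\chi_1\pi}=2I+X$ |

We also need loops with one current and one scalar. Couple sources $B_R$, $B_V$ and $B^a$ to the currents. At $A=0$, the Ward identities give the term

$$
nv\big[I\,(B^3-B_R)\cdot\partial\pi+(J+K)(B^1\cdot\partial\chi_2-B^2\cdot\partial\chi_1)\big].\tag{9}
$$

At first order in the background we need only sources of the form $B_\mu=A_\mu\xi$, where $\xi$ is a scalar field. The averaged coefficients of $\xi u$, in units of $nvA^2$, are:

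| Background | Current and scalar | Kernel |
|---|---|---|
| $Z$ | $(j^3,h)$, $(j_R,h)$, $(j_V,h)$ | $\bar dI$, $\ -\bar dI$, $\ 0$ |
| $Z$ | $(j^1,\chi_1)$ and $(j^2,\chi_2)$ | $\bar d(d-4)J/d$ |
| $W$ | $(j_R,\chi_1)$ | $-(2I+X)$ |
| $W$ | $(j_V-j_R,\chi_1)$ | $\bar d(2I+Y)/d$ |
| $W$ | $(j^3,\chi_1)$ | $\bar d(2I-Y)/d$ |
| $W$ | $(j^1,h)$ | $\bar d(4I+X)/d$ |
| $W$ | $(j^2,\pi)$ | $-\bar dX/d$ |

For example, the $(j_R,\chi_1)$ loop contains one $t$–$b$ transition. Its two orientations add to $-4N_cyA^2\int p\cdot q/(p^2D_pD_q)$, and Eq. (7) gives the entry shown.

### The scalar loop

The free propagators are $\Delta_h=1/(s+r)$ and $\Delta_\pi=\Delta_\chi=1/s$. In the background, each pair has

$$
\langle u\,\partial_\mu u'\rangle=-\frac{2A_\mu}{d}\int_k s\Delta_u\Delta_{u'},\qquad
\langle uu\rangle=\int_k\Big[\Delta_u+A^2\Delta_u^2\Big(\frac{4s}{d}\Delta_{u'}-1\Big)\Big].\tag{10}
$$

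In units of $nA^2/d$, the two-loop vacuum energy with a quark loop is ${\cal V}={\cal V}_2+{\cal V}_1+{\cal V}_0$. The subscript counts the background fields attached to quark lines:

$$
\begin{gathered}
{\cal V}_2=\frac{\bar d}2\sum_u\int_k\Pi_u^{(2)}\Delta_u,\qquad
{\cal V}_1=-2\sum_{\rm pairs}\int_k sP_{uu'}\Delta_u\Delta_{u'},\\
{\cal V}_0=\frac12\sum_u\int_k\Pi_u^{(0)}\Delta_u^2\,(4s\Delta_{u'}-d).
\end{gathered}\tag{11}
$$

For any function $f$ of Eq. (5), write $f_h=\int_kf/(s+r)$ and $f_0=\int_kf/s$. Equation (7), dimensional analysis and the vanishing of total derivatives give

$$
\begin{gathered}
\hat I_0=-\tfrac12(d-3)I_0,\qquad K_0=-\hat J_0=(d-3)J_0,\qquad Y_0=J_0,\\
X_0=a^2-J_0,\qquad X_h=a^2-aa_h-rI_h+(r-1)J_h,\\
R_0=I_0-\bar dJ_0,\qquad rR_h=X_0-X_h,\qquad (4-r)\hat I_h=b(a_h-a)-(d-3)I_h .
\end{gathered}\tag{12}
$$

Let $\delta$ denote the value in the $W$ background minus that in the $Z$ background. The first table then gives

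$$
\begin{aligned}
\delta{\cal V}_2&=\tfrac12\bar d\,\big[X_0-X_h+(d-4)I_h+2(d-1)\hat I_h+(9-2d)I_0-(d^2-13d+32)J_0\big],\\
\delta{\cal V}_1&=-2\big[X_0+X_h+2R_h+2I_0+(4-d)I_h+\bar d(2d-7)J_0\big],\\
\delta{\cal V}_0&=2(R_0-R_h).
\end{aligned}\tag{13}
$$

We also need $g_u$, the difference between the two backgrounds of $\langle u\,\partial W_F/\partial u\rangle$. It consists of twice the $u$ terms of $\delta{\cal V}_2+\delta{\cal V}_0$, plus the term of $\delta{\cal V}_1$ from the pair containing $u$:

$$
\begin{aligned}
g_\pi&=-dX_0-\bar d(2d-5)I_0+2(d-4)I_h,\\
g_h&=-dX_h+d(d-4)I_h+2\bar d(d-1)\hat I_h-4R_h .
\end{aligned}\tag{14}
$$

### Operator insertions

The scalar current in each operator can supply zero, one or two quantum fields.

*No quantum field.* The scalar current is $v^2A$ and multiplies the two-loop value of the quark current. For $j^a$ we have $A\cdot\langle j^a\rangle=2{\cal V}_2+{\cal V}_1$.

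Currents of unbroken symmetries have no expectation value. Hence $\langle j_V\rangle=0$ and, in the $Z$ background, $-\langle j_R\rangle=\langle j^3+{\cal H}^3-{\cal H}\rangle$. The difference ${\cal H}^3-{\cal H}$ is twice the charged part of ${\cal H}^3$, so

$$
\begin{aligned}
-A\cdot\langle j_R\rangle&=2{\cal V}_2+{\cal V}_1+2({\cal V}_1+2{\cal V}_0)_\chi\\
&=\bar d\,\big[(d-4)I_h-2(d-1)\hat I_h+I_0+d(d-3)J_0\big]\equiv{\cal P}.
\end{aligned}\tag{15}
$$

In the $W$ background, $\langle{\cal H}\rangle$ and $\langle j_R\rangle$ vanish.

*One quantum field.* Let $\pi^a=(\chi_2,-\chi_1,\pi)$. The linear parts of the currents are

$$
{\cal H}=v(\partial\pi+2Ah)\ \ (Z),\qquad {\cal H}=v(\partial\pi+2A\chi_1)\ \ (W),\qquad {\cal H}^a=v(\partial\pi^a+2A^ah).\tag{16}
$$

We remove the gradient terms by rotating the quark fields:

- The term $v\,\partial\pi\cdot j_V$ drops out.
- The term $v\,\partial\pi\cdot j_R$ becomes the shift $\phi\to\phi-iv\pi\phi$ in the Yukawa coupling, and gives $-g_\pi$.
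- For $j^a$ we write $\partial\pi^a=(D\pi)^a+2\epsilon^{abc}A^b\pi^c$. The covariant term becomes $\phi\to\phi+iv\pi^a\tau^a\phi$, and gives $g_\pi+g_{\chi_1}+g_{\chi_2}=2\,\delta{\cal V}-g_h$.

The parts of these shifts that are quadratic in the fields supply the tadpole subtraction made in $\Pi^{(0)}$. The remaining terms have an explicit factor of $A$. They follow from the second table and from Eqs. (9) and (10).

In units of $v^2nA^2/d$, the contributions with zero or one quantum field add to

$$
\begin{aligned}
{\cal T}_A={}&{\cal P}-g_\pi-2\big[dX_0+2(d-1)I_0\big]+2(d\bar d-2)I_h,\\
{\cal T}_V={}&-2dX_0-8I_0+2\bar dJ_0,\\
{\cal T}_3={}&(2\,\delta{\cal V}_2+\delta{\cal V}_1)+(2\,\delta{\cal V}-g_h)\\
&+\big[2\bar dX_0-4(d-3)I_0+\bar d(6-4\bar d)J_0\big]+\big[2\bar d(4-d)I_h+2\bar dX_h+4R_h\big].
\end{aligned}\tag{17}
$$

The last two brackets in ${\cal T}_3$ come from the $\epsilon^{abc}$ term and the $2A^ah$ term, respectively.

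*Two quantum fields.* The diagram factorizes into one-loop integrals. By Eq. (10), the scalar current $v^2A$ is multiplied by $1+xE(1-4/d)a_h$.

The same factor enters $\langle{\cal H}^2\rangle$ twice. The square of the linear current in Eq. (16) adds a relative correction $4xE(1-1/d)a_h$. Collecting all terms, we obtain in terms of bare parameters

$$
\begin{aligned}
f_1^2-f_3^2={}&\frac{N_cm^2}{16\pi^2}\Big\{\frac{4E}d+E\Big(\frac{4c_A}\epsilon+\frac{8c_3}d\Big)\Big[1+xE\Big(1-\frac4d\Big)a_h\Big]\\
&\qquad+\frac{4xE^2}d\big[\delta{\cal V}+c_A{\cal T}_A+c_V{\cal T}_V+c_3{\cal T}_3\big]\Big\}
-\frac{c_Dv^2}2\Big[1+6xE\,\frac{\bar d}d\,a_h\Big].
\end{aligned}\tag{18}
$$

### Renormalization

The two-loop vacuum integrals are known [13]. Through the order needed,

$$
\begin{aligned}
I_0&=\frac{-1}{\epsilon^2(1-\epsilon)(1-2\epsilon)},\qquad \frac{J_0}{I_0}=\frac12+\frac{\pi^2}6\epsilon^2,\\
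\frac{I_h}{I_0}&=1+\frac r2-\epsilon r\ell+\frac{\epsilon^2r}2\big[\ell^2+(r-4)\Phi\big],\\
\frac{J_h}{I_0}&=\frac{1+r}2-\epsilon r\ell+\epsilon^2\Big[\frac{r\ell^2}2+(1-r)\,{\rm Li}_2(1-r)\Big].
\end{aligned}\tag{19}
$$

For $r<4$ we define

$$
\begin{aligned}
\Phi&=\frac{4\,{\rm Cl}_2\big(2\arcsin\frac{\sqrt r}2\big)}{\sqrt{r(4-r)}},\\
\omega&=1-\ell+\frac r2(r-4)\Phi+\frac{(1-r)^2{\rm Li}_2(1-r)-\pi^2/6}{r},
\end{aligned}\tag{20}
$$

where ${\rm Cl}_2$ is the Clausen function. Larger values of $r$ follow by analytic continuation. Equation (12) gives

$$
\frac{\hat I_h}{I_0}=-\frac12+\epsilon+\frac{r\Phi}2\epsilon^2,\qquad
\frac{X_0}{I_0}=-\frac32+\epsilon+\Big(1-\frac{\pi^2}6\Big)\epsilon^2,\qquad
\frac{R_h}{I_0}=\epsilon+\omega\epsilon^2 .
$$

Inserting these in Eqs. (13) and (17),

$$
\begin{aligned}
\delta{\cal V}/I_0&=3\epsilon+\epsilon^2\big[3(r-2)\omega+6r\ell+3r\Phi-23\big],\\
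{\cal T}_A/I_0&=24+6r-\epsilon\,(75+12r+12r\ell)\\
&\quad+\epsilon^2\big[56+2\pi^2+6r+24r\ell+6r\ell^2+6r(r-5)\Phi\big],\\
{\cal T}_V/I_0&=6-16\epsilon+\epsilon^2(2\pi^2-4),\\
{\cal T}_3/I_0&=-18+61\epsilon+\epsilon^2\big[2(r-4)\omega+4r\ell+6r\Phi-74-\tfrac43\pi^2\big].
\end{aligned}\tag{21}
$$

The rotations used above rescale the Yukawa coupling of $\pi$ by $1+c_3-c_A$ and that of $\chi$ by $1+c_3$. The bare mass is therefore related to the pole mass $M_t$ by

$$
\frac{m_0}{M_t}=1+xE\Big[\Big(2-\frac r2\Big)b_h+\frac{a-a_h}2+(1+2c_3-2c_A)\frac a2+(1+2c_3)\frac{b_\chi}2\Big].\tag{22}
$$

Here the real parts of the on-shell bubbles are

$$
b_\chi=\frac1\epsilon+2,\qquad b_h=\frac1\epsilon+2-\frac{r\ell}2-\sqrt{r(4-r)}\,\arccos\frac{\sqrt r}2 .
$$

We define the running mass $m$ from $M_t$ by the standard model part of Eq. (22). Together with the anomalous dimensions of Ref. [5], this fixes the one-loop counterterms:

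$$
\begin{gathered}
m_0=m\Big[1+\frac{3x}{2\epsilon}+xE\Big(\frac{c_A}\epsilon+c_A+c_3\Big)\Big],\qquad v_0^2=v^2\Big(1-\frac{2N_cx}\epsilon\Big),\\
c_A^0=c_A+\frac x\epsilon(9c_A+3c_V-9c_3),\qquad c_3^0=c_3+\frac x\epsilon(2c_3+3c_V),\\
c_D^0=c_D+\frac x\epsilon\big[8N_cc_A+(2N_c+3r)c_D\big].
\end{gathered}\tag{23}
$$

We substitute these in Eq. (18), remembering that the one-loop terms scale as $m_0^{2-2\epsilon}$. Apart from products of counterterms, which are pure double poles, the coefficients of $N_cx^2v^2c_i$ are

$$
\begin{aligned}
c_A:\ \ &E^2\Big[-\frac{24+6r}{\epsilon^2}-\frac{7+7r-12r\ell}\epsilon-\frac52-2\pi^2-\frac{27r}2+16r\ell-6r\ell^2+6r(5-r)\Phi\Big]\\
&+E\Big[\frac{48+12r}{\epsilon^2}-\frac{12-6r+12r\ell}\epsilon+3r-6r\ell+6r\ell^2\Big],\\
c_V:\ \ &E^2\Big[-\frac6{\epsilon^2}-\frac5\epsilon+\frac{15}2-2\pi^2\Big]+E\Big[\frac{12}{\epsilon^2}+\frac6\epsilon+3\Big],\\
c_3:\ \ &E^2\Big[\frac{18}{\epsilon^2}+\frac2\epsilon+20+\frac{4\pi^2}3+r+2(4-r)\omega-4r\ell-6r\Phi\Big]+E\Big[-\frac{36}{\epsilon^2}+\frac{10}\epsilon-1\Big].
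\end{aligned}\tag{24}
$$

All terms $L/\epsilon$ and $\ell/\epsilon$ cancel. The remaining poles are local and are removed by the two-loop counterterm of $C_{HD}$. The simple pole is $[-(19+r)c_A+c_V+12c_3]/\epsilon$.

Finally, we change to physical parameters with

$$
\begin{gathered}
m^2=M_t^2\big[1+x(3L+2\sigma)\big],\qquad v_F^2=v^2\Big[1+x\Big(\frac r2+N_c(2L+1)\Big)\Big],\\
\sigma=4-\frac r2+\frac r4(r-6)\ell-\frac{\sqrt r}2(4-r)^{3/2}\arccos\frac{\sqrt r}2 .
\end{gathered}\tag{25}
$$

### Result

From here on $x=G_FM_t^2/(8\sqrt2\pi^2)$, $r=M_H^2/M_t^2$ and $L=\log(\mu^2/M_t^2)$. The couplings are those of Eqs. (1) and (2), with $v=v_F$ and the Wilson coefficients taken at the scale $\mu$. For $N_c=3$ we find

$$
\boxed{\begin{aligned}
\alpha T_{\rm NEW}={}&3x\,(4c_AL+2c_3)+3x^2\,(c_AF_A+c_VF_V+c_3F_3)\\
&-\frac{c_D}2\Big\{1-x\Big[12L+6+r\Big(3L-3\ell+\frac52\Big)\Big]\Big\},
\end{aligned}}\tag{26}
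$$

where

$$
\begin{aligned}
F_A={}&-(36+6r)L^2-(50+10r-12r\ell-8\sigma)L\\
&-\frac52-2\pi^2-\frac{21r}2+10r\ell+6r(5-r)\Phi-8\sigma,\\
F_V={}&-6L^2-4L+\frac{21}2-2\pi^2,\\
F_3={}&18L^2+8L+13+\frac{4\pi^2}3+4\sigma+2(4-r)\omega-4r\ell-6r\Phi .
\end{aligned}\tag{27}
$$

The coefficient $c_D$ is counted as a one-loop quantity, as it is when the top couplings generate it. The term $12xc_AL$ reproduces the linear part of the logarithm in Ref. [2].

There are three checks against published results.

First, the same kernels give the standard model value $\Delta\rho=3x(1+x\rho^{(2)})$, with

$$
\rho^{(2)}=11+2\sigma-3(r-2)\omega-6r\ell-3r\Phi .\tag{28}
$$

This is the known function of the Higgs mass [10], and it tends to $19-2\pi^2$ as $r\to0$ [9]. It tests the finite parts of the first table and of the integrals.

Second, the cancellation of $L/\epsilon$ in Eq. (24) tests each of the three insertions against the anomalous dimensions of Ref. [5].

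Third, the method can be applied to $Q_{uH}$, whose two-loop mixing is known. This operator shifts $h\to h+\kappa(h+3h^2/2v+\dots)$ in the Yukawa coupling, where $\kappa=-v^2C_{uH}/y_t$ and $y_t=\sqrt2y$. In the normalization of Eq. (24), the coefficient of $\kappa$ receives $-3/\epsilon$ from $g_h$, $-3r/\epsilon$ from the $h^2$ term, and $(6+3r)/\epsilon$ from the pole mass. Their sum implies

$$
\mu\frac{dC_{HD}}{d\mu}=-\frac{18\,y_t^3\,C_{uH}}{(16\pi^2)^2},
$$

in agreement with Eq. (2.16) of Ref. [7] (see also Ref. [14]). We have not compared the simple pole of Eq. (24) with the corresponding entries of Ref. [6].

## 4 Limits from Electroweak Data

We take $M_t=172.52$ GeV and $M_H=125.13$ GeV [15]. Then $x=3.109\times10^{-3}$, $\Phi=2.868$, $\omega=-3.872$ and $\sigma=1.382$. Numerically,

$$
\begin{aligned}
F_A&=-39.16L^2-48.26L-1.70,\\
F_V&=-6L^2-4L-9.24,\\
F_3&=18L^2+8L-2.91 .
\end{aligned}\tag{29}
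$$

One-loop matching at the scale $\mu$, written in terms of $M_t$ and $G_F$, omits these functions. As $\mu$ varies from $M_t/2$ to $2M_t$, the omitted term $xF_A$ ranges between $0.04$ and $-0.45$. This is an ambiguity of about 3% of the leading coefficient, which is $4\log(\Lambda^2/M_t^2)=14$ for new physics at $\Lambda=1$ TeV. Equation (27) removes the ambiguity at order $x^2$. It also shows that the two-loop matching terms are small at $\mu=M_t$, which the renormalization group alone cannot establish.

For the limits we add the known QCD correction [16]. In the top loop contribution to $f_3^2$ it replaces $L$ by $L+\frac{\alpha_s}\pi(\frac{11}4-L-L^2)$. It also multiplies the one-loop $\Delta\rho$ by $1-\frac{2\alpha_s}{9\pi}(3+\pi^2)$. The first change applies to the one-loop $c_A$ term in Eq. (26), and the second to the $c_3$ term.

To compare with Ref. [2] we adopt its naturalness criterion, which is to neglect the counterterm at $\mu=2M_t$. With $\alpha_s=0.108$, the contributions to $\alpha T_{\rm NEW}/3x$ are:

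| | One loop | Two loops, electroweak | Two loops, QCD | Sum |
|---|---|---|---|---|
| $c_A$ | $5.545$ | $-0.447$ | $-0.077$ | $5.02$ |
| $c_V$ | $0$ | $-0.082$ | $0$ | $-0.08$ |
| $c_3$ | $2$ | $0.133$ | $-0.197$ | $1.94$ |

At this scale the electroweak correction to the $c_A$ term is $-8\%$, several times the QCD correction. The vector combination $c_V$ first appears at two loops.

We now require a standard tree-level $Z\bar bb$ vertex, so that $\delta L_t=2\delta\kappa_L$. With $\alpha=1/128.9$,

$$
T_{\rm NEW}=6.0\,(\delta R_t-0.32\,\delta L_t).\tag{30}
$$

The fit of Ref. [15] gives $T=0.05\pm0.12$ with $S$ and $U$ free, and $T=0.02\pm0.05$ for $U=0$. The logarithmic term in $U$ vanishes when $\delta L_t=2\delta\kappa_L$ [2], so the second fit is the more relevant one. At 90% confidence level we obtain:

- With $S$ and $U$ free: $\quad-0.024<\delta R_t-0.32\,\delta L_t<0.041$
- With $S$ free and $U=0$: $\quad-0.010<\delta R_t-0.32\,\delta L_t<0.017$

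The corresponding limit of Ref. [2] is $-0.06<\delta R_t-0.5\,\delta L_t<0.05$. The narrowing is due to the newer data. The two-loop calculation improves the accuracy of the coefficients in Eq. (30).

When the couplings are specified at a scale far above $M_t$, they should first be evolved to $\mu\simeq M_t$ as in Ref. [7]. Equation (26), with $c_D$ retained, is then the matching condition.

## 5 Conclusions

We have obtained the two-loop gaugeless contribution of non-standard $Z\bar tt$ and $Wtb$ couplings to the $T$ parameter, for any Higgs mass. This supplies the top Yukawa and Higgs terms of the two-loop matching for the observable that gave the strongest limit in Ref. [2]. At the measured masses the new non-logarithmic terms change the coefficients in Eq. (30) by about 1% or less. They replace a matching ambiguity of about 3% by a calculated number.

The limits still assume that $C_{HD}$ does not cancel the top quark loops. Two-loop terms involving the weak gauge couplings are not included, nor are the two-loop corrections to $S$ and $Z\to b\bar b$.

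A heavy particle of mass $M$ with couplings of order one typically shifts the top couplings by $v^2/2M^2$, which is $0.013$ for $M=1.5$ TeV. The present limits are therefore beginning to reach the range expected in such models.
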